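\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Fl{\mathcal{FL}}
\def\Sh{\mathrm{Sh}}
\def\GSp{\mathrm{GSp}}
\def\Spa{\mathrm{Spa}}
\def\Lie{\mathrm{Lie}}
\def\gr{\mathrm{gr}}
\def\HT{\mathrm{HT}}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\def\ov{\overline}
\def\bs{\backslash}

\begin{document}

\title{Perfectoid Shimura varieties of abelian type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem on the perfectoidness of abelian type Shimura towers and on their Hodge-Tate period maps. After one finite \'etale base change, such a tower maps to a tower of Hodge type. All parts of the theorem are obtained by pulling back along this map.
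\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Scholze \cite{Sch3} showed that Shimura varieties of Hodge type become perfectoid at infinite level at $p$. He also constructed their Hodge-Tate period maps, which Caraiani and Scholze refined in \cite{CS}. Shen \cite{Sh} deduced the same results for Shimura varieties of abelian type. This note simplifies that deduction. Like the earlier ones, our proof takes the Hodge type case as its input.

Shen cuts out a connected component of the Hodge type space at infinite level and divides it by a group which he proves to be finite. He then rebuilds the whole Shimura variety by a perfectoid form of Deligne's induction \cite{D2}. Hansen and Johansson \cite{HJ} gave a more direct argument, which is the closest to ours. They descend from the connected Hodge type tower to the adjoint tower by a finite quotient, and go up again by the perfectoidization theorem of Bhatt and Scholze. Boxer and Pilloni \cite[4.4]{BP} use a similar reduction and also treat the period map and the automorphic bundles. These two works cover minimal compactifications, which we do not consider. For general Shimura data there are results by other methods: pointwise ones by He \cite{He}, and global ones for large $p$ by Partofard \cite{P} (in the proper case) and Nath \cite{N}. We use none of the results of \cite{Sh,HJ,BP,He,P,N}.

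\subsection{Main results and the strategy}
Fix a prime $p$ and isomorphisms $\C\simeq\ov{\Q}_p$ and $\Z_p(1)\simeq\Z_p$. A complex variety and the associated adic space over $\C_p$ are denoted by the same letter.

Let $(G,X)$ be a Shimura datum with Hodge cocharacter $\mu$. Let $M_\mu$ be the centralizer of $\mu$, let $P_\mu$ be the parabolic opposite to the stabilizer of the Hodge filtration, and set $\Fl_G=G/P_\mu$. Let $C$ be the center of $G$, and $C_s$ the identity component of the Zariski closure of an arithmetic subgroup of $C(\Q)$. The representations of $M_\mu$ which define automorphic vector bundles are those trivial on $C_s$. (If $C^\circ$ splits over a CM field, as in \cite{Mi1}, then $C_s$ is its maximal $\Q$-anisotropic $\R$-split subtorus.)

\begin{theorem}\label{main}
Let $(G,X)$ be of abelian type, and let $K^p\subset G(\A_f^p)$ be any open compact subgroup.
\begin{enumerate}
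\item There is a perfectoid space $S_{K^p}$ over $\C_p$ with
\[S_{K^p}\sim\varprojlim_{K_p}\Sh_{K_pK^p}(G,X)\]
in the sense of \cite[Definition 2.4.1]{SW}.
\item There is a $G(\Q_p)$-equivariant morphism $\pi_\HT:S_{K^p}\ra\Fl_G$, invariant under the prime to $p$ Hecke action. It is independent of the auxiliary choices, and it is the map of \cite{CS} when $(G,X)$ is of Hodge type.
\item For $\rho\in\mathrm{Rep}(M_\mu/C_s)$, the pullback to $S_{K^p}$ of the automorphic vector bundle attached to $\rho$ is isomorphic to the pullback under $\pi_\HT$ of the homogeneous bundle attached to $\rho$. These isomorphisms are $G(\A_f)$-equivariant and form an isomorphism of tensor functors.
\end{enumerate}
\end{theorem}

By assumption there are a datum $(G_1,X_1)$ of Hodge type and a central isogeny $G_1^{der}\ra G^{der}$ identifying the adjoint data. The earlier proofs follow this isogeny, so they have to form quotients of the Hodge type tower. We go in the opposite direction. The map $G_1^{der}(\Q_p)\ra G^{ad}(\Q_p)$ is a local isomorphism. Inverting it gives a homomorphism $\sigma:K_0\ra G_1^{der}(\Q_p)$ on a small open subgroup $K_0\subset G(\Q_p)$. Let $Y_\bullet$ be the whole tower of $G$ above one component at level $K_0K^p$. We obtain a diagram
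\begin{equation}\label{roof}
Y_\bullet\longleftarrow Y'_\bullet\stackrel{\psi}{\lra}Z_\bullet,\qquad \psi(x,k)=[x,\sigma(k)],
\end{equation}
where $Z_\bullet$ is the tower of $G_1$ and the left arrow is the base change of a single finite Galois cover of $Y_0$.

Everything is pulled back along $\psi$ and then descended along this cover. On complex points the period map is given by
\begin{equation}\label{formula}
\pi_\HT([x,g])=g_p^{-1}\Phi(x),
\end{equation}
where $\Phi(x)$ is the Hodge-Tate filtration of the abelian variety attached to $x$. The descent datum and the Hecke equivariance are both read off from this formula.

As a result, we need no connected components at infinite level, no induction from them, and no finiteness statement about a limit of quotients of arithmetic groups. The adjoint tower and perfectoidization do not appear either. We share with the earlier proofs the use of almost purity and of invariants of a perfectoid algebra under a finite group.

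\subsection{Overview of the paper}
Section 2 contains the facts on towers of rigid spaces that we need. In section 3 we recall the Hodge type case, construct the diagram (\ref{roof}), and prove the three parts of Theorem \ref{main} in turn.

\section{Some preliminaries on adic spaces}

\subsection{Inverse limits of adic spaces}
A \emph{tower} $Y_\bullet=(Y_n)_{n\geq0}$ is an inverse system of smooth rigid spaces over $\C_p$, viewed as adic spaces, with finite \'etale surjective transition maps. Let $U\subset Y_n$ be an open affinoid, with preimages $U_m\subset Y_m$ for $m\geq n$. Write $R_U$ for the completion of $\varinjlim_m\mathcal{O}(U_m)$ for the supremum norm. This norm is power-multiplicative, so $R_U^\circ$ is the unit ball and
\[R_U^\circ/p=\varinjlim_m\mathcal{O}(U_m)^\circ/p.\]
We call $U$ \emph{good} if $R_U$ is perfectoid, that is, if Frobenius is surjective on this ring. We call the tower \emph{perfectoid} if every point of $\varprojlim|Y_n|$ lies over a good affinoid. We use two standard facts, cf.\ \cite[Definition 4.3, Lemma 4.5]{Sch2} and \cite[Proposition 2.4.5]{SW}.
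\begin{itemize}
\item[(T1)] Rational subsets of good affinoids are good. If $U$ is good and $V\ra U$ is finite \'etale, then $V$ is good in the tower $(V\times_UU_m)_m$ (almost purity).
\item[(T2)] If $Y_\bullet$ is perfectoid, the spaces $\Spa(R_U,R_U^\circ)$ with $U$ good glue to a perfectoid space $Y_\infty\sim\varprojlim Y_n$. It represents $\varprojlim Y_n$ on perfectoid spaces, so it is functorial in the tower.
\end{itemize}

\begin{lemma}\label{L:up}
Let $\psi_n:Y_n\ra Z_n$ be a morphism of towers with each $\psi_n$ finite \'etale, not necessarily surjective. If $U\subset Z_n$ is good, so is $V=\psi_n^{-1}(U)$. In particular, if $Z_\bullet$ is perfectoid, so is $Y_\bullet$.
\end{lemma}
\begin{proof}
The pairs $(m,m)$ are cofinal among the pairs $(m,l)$ with $l\geq m\geq n$. Hence
\[\varinjlim_m\mathcal{O}(V_m)^\circ/p=\varinjlim_m\ \varinjlim_{l\geq m}\mathcal{O}(V_m\times_{U_m}U_l)^\circ/p.\]
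Frobenius is surjective on each inner limit by (T1), hence on the left hand side.
\end{proof}

\subsection{Descent along a finite Galois cover}
The following elementary lemma will provide invariant affinoids, including around points of higher rank.

\begin{lemma}\label{L:rational}
In an affinoid rigid space over $\C_p$, every open neighborhood $W$ of a finite set $\{x_1,\dots,x_r\}$ contains a rational subset containing this set.
\end{lemma}
\begin{proof}
Choose rational subsets $W_i=\{|t|\leq|s_i|\text{ for all }t\in T_i\}$ with $x_i\in W_i\subset W$, where $T_i$ is finite, contains $s_i$ and generates the unit ideal. Let $T$ be the set of products $t_1\cdots t_r$ with $t_i\in T_i$. Let $T'$ be the set of such products with $t_i=s_i$ for some $i$. Then $T$ generates the unit ideal, and a point lies in $\bigcup W_i$ if and only if $\max_{t\in T}|t|$ is attained on $T'$ at that point.

Let $f=\sum_{t\in T'}a_tt$ with $a_t\in\mathcal{O}_{\C_p}$. The equality $|f(x_i)|=\max_{t\in T'}|t(x_i)|$ fails only when the reduction of $(a_t)$ lies in a certain proper linear subspace of $\ov{\mathbb{F}}_p^{\,T'}$. As $\ov{\mathbb{F}}_p$ is infinite, we can arrange that it holds for all $i$. The rational subset $\{|t|\leq|f|\text{ for all }t\in T\}$ then contains every $x_i$ and is contained in $\bigcup W_i$.
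\end{proof}

\begin{proposition}\label{P:down}
Let $Y_\bullet$ be a tower, $Y_0'\ra Y_0$ a finite \'etale Galois cover with group $\Delta$, and $Y_n'=Y_0'\times_{Y_0}Y_n$. Suppose that for each $(y_n)\in\varprojlim|Y_n|$ there is an $n$ such that the fiber of $Y_n'\ra Y_n$ over $y_n$ is contained in a good affinoid. Then $Y_\bullet$ and $Y'_\bullet$ are perfectoid, and $Y_\infty'\ra Y_\infty$ is a finite \'etale Galois cover with group $\Delta$.
\end{proposition}
\begin{proof}
Let $f:Y_n'\ra Y_n$ be the projection, which is a closed map, and let $V\supset f^{-1}(y_n)$ be good. Choose in turn
\begin{itemize}
\item an open affinoid $\Omega\ni y_n$ with $f^{-1}(\Omega)\subset V$;
\item a rational subset $W$ of $V$ with $f^{-1}(y_n)\subset W\subset f^{-1}(\Omega)$, by Lemma \ref{L:rational};
\item a rational subset $U\ni y_n$ of $\Omega$ with $U':=f^{-1}(U)\subset W$.
\end{itemize}
The inequalities defining $U$ exhibit $U'$ as a rational subset of $W$, so $U'$ is good. Set $R'=R_{U'}$. Averaging over $\Delta$ shows that $R_U=(R')^\Delta$.

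That $(R')^\Delta$ is perfectoid is known from Kedlaya-Liu (cf.\ \cite[Proposition 3.6.22]{KL}); we include the argument. The algebra $B=(R'^\flat)^\Delta$ is closed in $R'^\flat$ and perfect, hence perfectoid. For $\delta\neq1$ in $\Delta$, the elements $\delta b-b$ with $b\in R'^\flat$ generate the unit ideal. Indeed, otherwise they are killed by a continuous homomorphism to a complete algebraically closed field, and its untilt gives a geometric point of $Y_0'$ fixed by $\delta$. Therefore $R'^\flat$ is finite \'etale and Galois over $B$ with group $\Delta$, by \cite[Theorem 1.3]{CHR}. Tilting is an equivalence on finite \'etale algebras \cite[Theorem 7.9]{Sch1}, so $R'$ is Galois with group $\Delta$ over the untilt $B^\sharp$. Thus $R_U=B^\sharp$, and $U$ is good.

So $Y_\bullet$ is perfectoid. By (T1) and (T2), so is $Y'_\bullet$, and $Y'_\infty=Y_0'\times_{Y_0}Y_\infty$.
\end{proof}

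\subsection{Complex points}
Suppose that a perfectoid tower $Y_\bullet$ comes from a tower of smooth complex varieties. We call the elements of $\varprojlim Y_n(\C)\subset Y_\infty(\C_p)$ the \emph{complex points} of $Y_\infty$.

\begin{lemma}\label{L:points}
Let $W$ be a variety over $\C_p$. A morphism $Y_\infty\ra W$ which sends all complex points into a closed subvariety factors through that subvariety. Two morphisms $Y_\infty\ra W$ which agree on complex points are equal.
\end{lemma}
\begin{proof}
The spaces $\Spa(R_U,R_U^\circ)$ with $U$ good form a basis of $Y_\infty$. The $\ov{\Q}_p$-points are dense in each $U_m(\C_p)$, and they lift to complex points of $Y_\infty$. So the norm of $R_U$ is the supremum over complex points, and a function vanishing at these points is zero. Apply this to local equations of the subvariety, respectively of the diagonal in $W\times W$.
\end{proof}

\section{Perfectoid Shimura varieties of abelian type}
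Let $(G,X)$ be of abelian type. Choose a datum $(G_1,X_1)$ of Hodge type with symplectic embedding $G_1\subset\GSp(V)$, and a central isogeny
\[\lambda:H:=G_1^{der}\lra G^{der}\]
identifying the adjoint data. Fix a component $X^+$ of $X$. By real approximation, after conjugating $\lambda$ by an element of $G^{ad}(\Q)$ we may assume that $X^+$ is also a component of $X_1$. The flag varieties of $G$ and $G_1$ coincide, and we write $\Fl$ for both. As usual, $G^{ad}(\Q)^+=G^{ad}(\Q)\cap G^{ad}(\R)^+$, and $G(\Q)_+$ is its preimage in $G(\Q)$. Then
\[\Sh_K(G,X)(\C)=G(\Q)_+\bs X^+\times G(\A_f)/K.\]

\subsection{The Hodge type case}
For $x\in X^+$, let $A_x$ be the complex abelian variety up to isogeny whose first homology is $V$ with the Hodge structure $x$. The space $V_{\C_p}$ is a scalar extension both of the Betti homology and of the rational Tate module of $A_x$. So it sits in the Hodge sequence and in the Hodge-Tate sequence:
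\[0\ra\omega_{A_x^\vee}\ra V_{\C_p}\ra\Lie A_x\ra0,\qquad 0\ra\Lie A_x\ra V_{\C_p}\ra\omega_{A_x^\vee}\ra0.\]
Let $\Phi(x)\subset V_{\C_p}$ be the subspace defined by the second sequence. The two filtrations have the same graded pieces, which gives an isomorphism
\[\tau_x:\gr_xV_{\C_p}\stackrel{\sim}{\lra}\gr_{\Phi(x)}V_{\C_p}.\]
Both $\Phi(x)$ and $\tau_x$ are functorial in the abelian variety.

Fix a sufficiently small $K_1^p\subset G_1(\A_f^p)$. Let $(K_{1,n})_{n\geq0}$ be a decreasing basis of open compact subgroups of $G_1(\Q_p)$, and set $Z_n=\Sh_{K_{1,n}K_1^p}(G_1,X_1)$.

\begin{theorem}[{\cite[Theorem IV.1.1]{Sch3}, \cite[Theorems 2.1.2, 2.1.3]{CS}}]\label{T:hodge}
\leavevmode
\begin{enumerate}
\item There are compactifications $Z_n\subset Z_n^*$ with finite surjective transition maps, a perfectoid space $Z_\infty^*\sim\varprojlim Z_n^*$, and a morphism $\pi_1$ from $Z_\infty^*$ to the Lagrangian Grassmannian of $V$. The Grassmannian is covered by open subsets whose preimages are affinoid perfectoid. For $n\gg0$, each of these affinoids $\Spa(R,R^+)$ is the preimage of an affinoid $\Spa(R_n,R_n^+)\subset Z_n^*$, and $\varinjlim R_n$ is dense in $R$.
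\item On the preimage $Z_\infty$ of $Z_0$, the map $\pi_1$ factors through $\Fl$, and $\pi_1([x,g])=g_p^{-1}\Phi(x)$.
\end{enumerate}
\end{theorem}

The conventions for Shimura data in \cite{Sch3} differ slightly from ours. As noted in \cite[2.1]{CS}, the proof is unaffected.

\begin{corollary}\label{C:good}
Every finite subset of a fiber of $\pi_1:|Z_\infty|\ra|\Fl|$ lies over a good affinoid. In particular, $Z_\bullet$ is a perfectoid tower.
\end{corollary}
\begin{proof}
The subset lies in one of the $\Spa(R,R^+)$. By Lemma \ref{L:rational}, its image in $\Spa(R_n,R_n^+)$ lies in a rational subset $U$ contained in $Z_n$. The preimage $\Spa(R',R'^+)$ of $U$ is rational in $\Spa(R,R^+)$. So $R'$ is perfectoid, and $\varinjlim\mathcal{O}(U_m)\ra R'$ has dense image. This map preserves supremum norms, because $\Spa(R',R'^+)$ surjects onto each $U_m$. Hence $R_U=R'$.
\end{proof}

The next lemma is all we need to know about the action of $G^{ad}(\Q)^+$. It is a pointwise relative of Kisin's twisting of abelian varieties \cite[3.1, 3.2]{Ki}.

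\begin{lemma}\label{L:equiv}
Let $\gamma\in G^{ad}(\Q)^+$, and let $h\in H(\C)$ lift $\gamma$. For all $x\in X^+$,
\[\Phi(\gamma x)=\gamma\Phi(x),\qquad \tau_{\gamma x}\circ\gr(h)=\gr(h)\circ\tau_x.\]
\end{lemma}
\begin{proof}
Conjugation by $h$ is an automorphism of $G_1$ defined over $\Q$. So the linear equations $ug=(hgh^{-1})u$, $g\in G_1$, define a $\Q$-subspace $I\subset\mathrm{End}(V)$, and $h\in I\otimes\C$. Each $u\in I$ is a morphism of Hodge structures $(V,x)\ra(V,\gamma x)$, hence an element of $\mathrm{Hom}(A_x,A_{\gamma x})\otimes\Q$. By functoriality, $u$ respects the Hodge and the Hodge-Tate filtrations, and $\tau_{\gamma x}\circ\gr(u)=\gr(u)\circ\tau_x$. These conditions are linear in $u$, so they also hold for $h$.
\end{proof}

\subsection{The algebraic construction}\label{S:alg}
Call an open compact subgroup $K_0\subset G(\Q_p)$ \emph{small} if $K_0K^p$ is neat and some open compact subgroup $L\subset H(\Q_p)$ maps isomorphically onto the image of $K_0$ in $G^{ad}(\Q_p)$. Small subgroups exist, because $H(\Q_p)\ra G^{ad}(\Q_p)$ is a local isomorphism and $G(\Q_p)\ra G^{ad}(\Q_p)$ is open. Fix $K_0$ and $L$, and let
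\[\sigma:K_0\lra L\]
be the continuous homomorphism such that $k$ and $\sigma(k)$ have the same image in $G^{ad}(\Q_p)$. Choose the groups $K_{1,n}$ with $L\subset K_{1,0}$. Then choose a decreasing basis of open subgroups $K_n\subset K_0$ with $\sigma(K_n)\subset K_{1,n}$.

Let $\Gamma=G(\Q)_+\cap K_0K^p$ and $\Gamma_C=\Gamma\cap C(\Q)$. By neatness, $\Gamma/\Gamma_C$ acts freely on $X^+$. The neutral component of $\Sh_{K_0K^p}(G,X)$ is $Y_0=\Gamma\bs X^+$, and its full preimage in $\Sh_{K_nK^p}(G,X)$ is
\[Y_n=\Gamma\bs(X^+\times K_0/K_n).\]

Consider the arithmetic subgroup
\[\Lambda=\{h\in H(\Q)\cap LK_1^p\mid\lambda(h)\in\Gamma\}\]
of $H(\Q)$. Isogenies take arithmetic subgroups to arithmetic subgroups \cite[Proposition 3.2]{Mi2}, so the image of $\Lambda$ in $\Gamma/\Gamma_C$ has finite index. Replace $\Lambda$ by a subgroup of finite index whose image is normal. Set
\[\Gamma'=\Gamma_C\,\lambda(\Lambda),\qquad\Delta=\Gamma/\Gamma',\qquad Y_n'=\Gamma'\bs(X^+\times K_0/K_n).\]
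Then $Y_0'\ra Y_0$ is a finite Galois covering with group $\Delta$, and $Y_n'=Y_0'\times_{Y_0}Y_n$. These coverings are algebraic by the Riemann existence theorem.

\begin{proposition}\label{P:psi}
The rule $(x,k)\mapsto[x,\sigma(k)]$ defines compatible finite \'etale morphisms $\psi_n:Y_n'\ra Z_n$.
\end{proposition}
\begin{proof}
The homomorphism $\sigma$ kills $\Gamma_C$ and maps $K_n$ into $K_{1,n}$. For $h\in\Lambda$ we have $h\in G_1(\Q)_+$, $\sigma(\lambda(h))=h_p$ and $h^p\in K_1^p$. Hence
\[[hx,\sigma(\lambda(h)k)]=[hx,h_p\sigma(k)]=[x,\sigma(k)(h^p)^{-1}]=[x,\sigma(k)],\]
and $\psi_n$ is well defined. On each component it is the projection between the quotients of $X^+$ by two nested torsion free arithmetic subgroups of $G^{ad}(\Q)^+$. So it is a finite covering of a component of $Z_n$. It is algebraic, since every holomorphic map from a smooth variety to such a quotient is algebraic (Borel, cf.\ \cite[Theorem 3.14]{Mi2}).
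\end{proof}

\subsection{The perfectoid construction}\label{S:perf}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Corollary \ref{C:good}, Proposition \ref{P:psi} and Lemma \ref{L:up}, the tower $Y_\bullet'$ is perfectoid, and we get a morphism $\psi:Y_\infty'\ra Z_\infty$. Put $\pi'=\pi_1\circ\psi$. As $K_0$ is compact, every complex point of $Y'_\infty$ is represented by a pair $(x,k)\in X^+\times K_0$. Since $k$ and $\sigma(k)$ act in the same way on $\Fl$, we have
\[\pi'(x,k)=k^{-1}\Phi(x).\]
The group $\Delta$ acts by $(x,k)\mapsto(\gamma x,\gamma k)$. So $\pi'$ is $\Delta$-invariant, by Lemmas \ref{L:equiv} and \ref{L:points}.

It follows that $\psi$ maps each $\Delta$-orbit in $|Y_\infty'|$ into a fiber of $\pi_1$. By Corollary \ref{C:good} and Lemma \ref{L:up}, each orbit lies over a good affinoid. Proposition \ref{P:down} now shows that $Y_\bullet$ is perfectoid, and that $Y_\infty'\ra Y_\infty$ is Galois with group $\Delta$.

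Every component of $\Sh_{K_0K^p}(G,X)$ is the image of $X^+\times\{g\}$ for some $g\in G(\A_f)$. Right translation by $g$ identifies the tower above it with the tower $Y_\bullet$ for the levels $gK_nK^pg^{-1}$. Smallness is preserved by conjugation, so this tower is perfectoid too. We take for $S_{K^p}$ the disjoint union of the finitely many resulting spaces.
\end{proof}

By (T2), the space $S_{K^p}$ is independent of all choices, and $G(\A_f)$ acts on the system $(S_{K^p})_{K^p}$.

\subsection{The Hodge-Tate period map}\label{S:HT}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Every complex point of $S_{K^p}$ is of the form $[x,g]$ with $x\in X^+$. We first check that (\ref{formula}) is well defined. If $[x,g]=[x',g']$, then for each $n$ we can write $x'=q_nx$ and $g'=q_ngk_n$, with $q_n\in G(\Q)_+$ and $k_n\in K_nK^p$. Lemma \ref{L:equiv} gives
\begin{equation}\label{limit}
(g'_p)^{-1}\Phi(x')=k_{n,p}^{-1}\,g_p^{-1}\Phi(x),
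\end{equation}
and the right hand side tends to $g_p^{-1}\Phi(x)$ as $n\ra\infty$.

The $\Delta$-invariant morphism $\pi'$ descends to a morphism $Y_\infty\ra\Fl$ satisfying (\ref{formula}). Above the component indexed by $g$, take the corresponding morphism for the conjugate levels and compose it with $g_p^{-1}$. We obtain a morphism $\pi_\HT:S_{K^p}\ra\Fl$ satisfying (\ref{formula}). This formula and Lemma \ref{L:points} show that $\pi_\HT$ is $G(\Q_p)$-equivariant, that it is $G(\A_f^p)$-invariant, and that it depends only on $\Phi$.

Let $(G_1',V',\lambda')$ be a second choice, giving $\Phi':X^+\ra\Fl(\C_p)$. Consider the pairs in $G_1\times G_1'$ with the same image in $G^{ad}$ and the same similitude factor. The identity component of this group carries a datum of Hodge type on $V\oplus V'$. Its abelian varieties are the $A_x\times A_x'$, and its flag variety is the diagonal of $\Fl\times\Fl$. Theorem \ref{T:hodge} (2) for this datum gives $\Phi=\Phi'$. Any other component of $X$ is $qX^+$ with $q\in G(\Q)$. Using it, with $\lambda$ conjugated by $q$, replaces $\Phi$ by $x\mapsto q\Phi(q^{-1}x)$, which leaves (\ref{formula}) unchanged. So $\pi_\HT$ is independent of the choices. If $(G,X)$ is of Hodge type we may take $G_1=G$, and then $\pi_\HT=\pi_1$.
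\end{proof}

\subsection{Automorphic vector bundles}
Set $G^c=G/C_s$. The image of $\Gamma_C$ in $G^c$ is finite and neat, hence trivial. Take $\mu$ attached to a point of $X^+$. For $J\in\{H,G_1,G^c\}$, let $M_J\subset J$ be the centralizer of $\mu$. Let $N$ and $N^-$ be the unipotent radicals of $P_\mu$ and of its opposite; they are the same for the three groups. Then
\[E_J=J/N^-,\qquad F_J=J/N\]
are right $M_J$-torsors over the compact dual of $X^+$ and over $\Fl$ respectively. For $J=G_1$ and $J=G^c$ they are the pushouts of $E_H$ and $F_H$. For $x\in X^+$, we write $E_{J,x}$ for the set of $\C_p$-points of the fiber of $E_J$ at $x$.

The homogeneous bundles on $\Fl$ are associated with $F_{G^c}$. The automorphic vector bundles are associated with the automorphic torsor
\[\mathcal{M}=G(\Q)_+\bs E_{G^c}|_{X^+}\times G(\A_f)/K,\]
cf.\ \cite[Chapter III]{Mi1}. This torsor is algebraic. It comes from the standard flat $G^c$-bundle, with its unique algebraic structure having regular singularities \cite{D1}, by taking the Levi quotient of the Hodge reduction. This construction commutes with finite \'etale pullback and with pushout. Hence
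\[\mathcal{M}_H=\Lambda\bs E_H|_{X^+}\]
is an algebraic $M_H$-torsor on $Y_0'$, whose pushouts to $M_{G_1}$ and $M_{G^c}$ are the pullbacks of the automorphic torsors on $Z_0$ and on $Y_0$.

We regard the class of $g$ in $E_{G_1}$ or $F_{G_1}$ as a graded frame, namely the isomorphism $\gr(g)$ from $V_{\C_p}$, graded by $\mu$, to the graded space of the corresponding filtration.

\begin{theorem}[{\cite[Proposition 2.3.9 and its proof]{CS}}]\label{T:CS}
Composition with $\tau_x$ maps $E_{G_1,x}$ into $F_{G_1}(\C_p)$. Over $Z_\infty$ there is an isomorphism from the automorphic $M_{G_1}$-torsor to $\pi_1^*F_{G_1}$, given above the complex point $[x,g]$ by $[v,g]\mapsto g_p^{-1}\tau_xv$.
\end{theorem}

To transfer this to $G$, we first normalize it so that it respects the reductions to $M_H$.

\begin{lemma}\label{L:z}
There is a central element $z\in G_1(\C_p)$ such that $\alpha(v):=\tau_xvz$ lies in $F_H(\C_p)$ for all $x\in X^+$ and $v\in E_{H,x}$.
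\end{lemma}
\begin{proof}
The projection $\nu:G_1\ra T=G_1/H$ factors through $E_{G_1}$ and $F_{G_1}$, with fibers $E_H$ and $F_H$ over $1$. The element $t(x)=\nu(\tau_xv)\nu(v)^{-1}$ does not depend on $v\in E_{G_1,x}$. The group $G_1\times_TG_1$ carries a datum of Hodge type on $V\oplus V$, with component $X^+\times X^+$ and abelian varieties $A_x\times A_{x'}$. Theorem \ref{T:CS} for this datum says that $\nu(v)=\nu(v')$ implies $\nu(\tau_xv)=\nu(\tau_{x'}v')$. So $t$ is constant. The center of $G_1$ surjects onto $T$, and we choose $z$ with $\nu(z)=t^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
By pushout, $\alpha$ gives $M_{G^c}$-equivariant maps $E_{G^c,x}\ra F_{G^c}(\C_p)$ covering $\Phi$. Any $q\in G(\Q)_+$ is the product of an element $\lambda(h)$, with $h\in H(\C)$, and a central element. Now $\alpha$ commutes with $h$ by Lemma \ref{L:equiv}, and with central elements because they act through $M_{G^c}$. Thus $\alpha(qv)=q\alpha(v)$. As in (\ref{limit}), it follows that
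\begin{equation}\label{torsor}
[v,g]\longmapsto g_p^{-1}\alpha(v)
\end{equation}
is a well defined isomorphism $\mathcal{M}\ra\pi_\HT^*F_{G^c}$ above each complex point of $S_{K^p}$. It is visibly $G(\A_f)$-equivariant.

An isomorphism between these two torsors is a lift of $S_{K^p}\ra\Sh_{K_0K^p}\times\Fl$ to the variety of isomorphisms between the fibers of $\mathcal{M}$ and of $F_{G^c}$. So Lemma \ref{L:points} applies to such isomorphisms, and likewise for $H$ and $G_1$. It therefore suffices to show that (\ref{torsor}) comes from an isomorphism of torsors over $Y_\infty'$. Such an isomorphism is automatically $\Delta$-invariant, so it descends to $Y_\infty$. The other components are handled by translation, and equivariance can be checked on complex points.

Pull back the isomorphism of Theorem \ref{T:CS} along $\psi$, and multiply it by $z$. Above the point $(x,k)$ the result is $v\mapsto\sigma(k)^{-1}\alpha(v)$. By Lemmas \ref{L:z} and \ref{L:points}, it restricts to an isomorphism $\mathcal{M}_H\simeq\pi'^*F_H$ over $Y'_\infty$. Pushing out along $\lambda$, we get an isomorphism
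\[\beta:\mathcal{M}\stackrel{\sim}{\lra}\pi'^*F_{G^c},\qquad v\longmapsto\lambda(\sigma(k))^{-1}\alpha(v).\]
This differs from (\ref{torsor}) by the factor $c(k)=k^{-1}\lambda(\sigma(k))$. Here $c$ is a continuous homomorphism from $K_0$ to the $\Q_p$-points of the center of $G^c$. It is trivial on $\Gamma_C$ and on $\lambda(\Lambda)$, hence on $\Gamma'$. So its coordinates are uniform limits of functions on the finite sets $\Gamma'\bs K_0/K_n=\pi_0(Y_n')$, and $c$ defines a morphism from $Y_\infty'$ to the center of $G^c$. Then $c\beta$ is the required isomorphism.

Passing from torsors to their associated vector bundles gives the isomorphism of tensor functors.
\end{proof}

\end{document}
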